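# A short proof that two-season Abel equations have at most three limit cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional periodic equations that alternate between two autonomous equations. Tian, Huang and Zhao proved that if both vector fields are polynomials of degree at most three vanishing at the origin, then there are at most three limit cycles, counted with multiplicities. We give a short, self-contained proof of this theorem. It rests on a criterion involving the quotient of the two vector fields, which we obtain from Rolle's theorem without any bifurcation or continuation argument. The same criterion also gives their theorem on seasonal constant-yield harvesting.

## 1. Introduction and statements of main results

A population whose environment alternates between two seasons is often modelled by the $T$-periodic equation

$$
\frac{dx}{dt}=\begin{cases}v_1(x),& t\in[0,T_1),\\ v_2(x),& t\in[T_1,T),\end{cases}\tag{1.1}
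$$

where $0<T_1<T$ and $v_1,v_2$ are $C^1$ on an open interval. Examples include seasonal succession [4], seasonal harvesting [3, 9] and the periodic release of sterile mosquitoes [10]. The bounded long-term regimes of such a model are its periodic solutions, so one would like to know how many there can be.

Put

$$
f_1=T_1v_1,\qquad f_2=(T-T_1)v_2,\qquad f=f_1+f_2,
$$

so that $f/T$ is the mean vector field. Let $\varphi_t$ and $\psi_t$ be the local flows of $f_1$ and $f_2$. The Poincaré map of (1.1) is $P=\psi_1\circ\varphi_1$, and its domain is open. A solution is *periodic* if its initial value $x_0$ is a fixed point of $P$, and it is a *limit cycle* if this fixed point is isolated. Its *multiplicity* is the order of $x_0$ as a zero of $P(x)-x$.

We shall say that a $C^1$ function $u$ on an open interval has **property (C)** if it takes no value more than twice, and $u'(x)u'(y)\ne0$ whenever $u(x)=u(y)$ with $x\neq y$. Our criterion is the following.

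**Theorem 1.1.** *Let $E$ be an open interval containing no zero of $f_1f_2$. Suppose that, on $E$, the quotient $f_1/f_2$ either has property (C) or is a constant different from $-1$. Then the number of periodic solutions of (1.1) with values in $E$, counted with multiplicities, does not exceed the number of sign changes of $f$ on $E$.*

We give two applications. The first is the purpose of this paper.

### Application 1

Consider the Abel equation with step coefficients, that is, equation (1.1) with

$$
v_i(x)=a_ix^3+b_ix^2+c_ix,\qquad x\in\mathbb R,\quad a_i,b_i,c_i\in\mathbb R,\quad i=1,2.\tag{1.2}
$$

Lins Neto [6] showed that Abel equations with general periodic coefficients can have arbitrarily many limit cycles. When the cubic coefficient keeps its sign there are at most three [2, 6, 7], a hypothesis which here corresponds to $a_1a_2>0$. Tian, Huang and Zhao [8, Theorem 1.5] removed this restriction.

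**Theorem 1.2.** *For all values of the parameters, equation (1.1)–(1.2) has at most three limit cycles, counted with multiplicities, and for some values it has three. More precisely, if $f\not\equiv0$, the number of limit cycles does not exceed the number of real zeros of $f$, both counted with multiplicities.*

To our knowledge, the only earlier proof is that of [8], from which the last assertion can also be read off. Its difficult case is an interval on which $f$ changes sign twice. There the authors use formulas for $P'$ and $P''$ to bound the multiplicity of a cycle, and then separate two subcases according to a determinant. The main subcase takes four claims, which locate the cycles relative to a hyperbola. Both subcases end by varying a parameter and applying the theory of rotated equations [3].

Our starting point is taken from the proof of [8, Theorem 1.3]. Periodic solutions are zeros of the integral $F$ of $1/f_1+1/f_2$ along the first arc of the solution, and this is used there to treat intervals with at most one sign change. The new observation is that, under (C), *every* critical point of $F$ in an interval containing all its zeros is a nondegenerate extremum of one fixed type, whether or not it comes from a periodic solution. Rolle's theorem then settles the difficult case at once (Lemma 3.1).

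This lemma is related to the classical fact that convolution with a uniform density preserves unimodality [5]. A function with property (C) may, however, have both a maximum and a minimum, and this does occur for (1.2). No result from [8] or [5] is assumed below.

### Application 2

The harvesting model of Xiao [9] is equation (1.1) with

$$
v_1(x)=g(x),\qquad v_2(x)=g(x)-h,\qquad x\ge0,\quad h>0.\tag{1.3}
$$

Here $g\in C^1(\mathbb R)$, and for some $0<k_0<K$ one has $g(0)=g(K)=0$, $g'>0$ on $[0,k_0)$ and $g'<0$ on $(k_0,\infty)$. The next result was proved in [9] for logistic $g$, in [3] when $g''<0$, and in general in [8, Theorem 1.4].

**Theorem 1.3.** *Equation (1.1), (1.3) has at most two limit cycles, counted with multiplicities. With $h^*=g(k_0)$, there is $h_{MSY}\in\big(h^*,\frac{T}{T-T_1}h^*\big)$ such that:*

1. *for $h<h_{MSY}$ there are two limit cycles, the lower unstable and the upper stable;*
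2. *for $h=h_{MSY}$ there is just one, and it is semi-stable;*
3. *for $h>h_{MSY}$ there are none.*

Section 2 contains two elementary lemmas. Theorem 1.1 is proved in Section 3, and Theorems 1.2 and 1.3 are deduced in Section 4.

## 2. Preliminaries

The two lemmas of this section correspond to Theorem 1.3(i) and Proposition 2.6 of [8].

### 2.1. Location of periodic solutions

**Lemma 2.1.** *A periodic solution of (1.1) is either constant and equal to a common zero of $f_1$ and $f_2$, or takes its values in one connected component of $\{f_1f_2\neq0\}$.*

*Proof.* Let $x_1=\varphi_1(x_0)$ and $\psi_1(x_1)=x_0$. A solution of a scalar autonomous equation either rests at a zero of the field, or is strictly monotone and meets no zero of the field. So if $x_1=x_0$, both $f_1$ and $f_2$ vanish at $x_0$. If $x_1\ne x_0$, each of the two arcs sweeps out the closed segment between $x_0$ and $x_1$, and neither field vanishes there. ∎

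### 2.2. Multiplicity of constant solutions

**Lemma 2.2.** *Let $\lambda$ be a common zero of $f_1$ and $f_2$, and suppose that $f(x)\sim\gamma(x-\lambda)^m$ as $x\to\lambda$, with $\gamma\ne0$. Then the constant solution $\lambda$ has multiplicity $m$.*

*Proof.* We use a special case of Alekseev's variation of constants formula [1]. Primes on flows denote derivatives in the space variable. Every flow satisfies $f_2(\psi_t(y))=\psi_t'(y)f_2(y)$. Hence, for $x$ near $\lambda$,

$$
P(x)-x=\int_0^1\frac{d}{dt}\,\psi_t(\varphi_t(x))\,dt=\int_0^1\psi_t'(\varphi_t(x))\,f(\varphi_t(x))\,dt .
$$

Put $\alpha=f_1'(\lambda)$ and $\beta=f_2'(\lambda)$. As $x\to\lambda$ we have $(\varphi_t(x)-\lambda)/(x-\lambda)\to e^{\alpha t}$ and $\psi_t'(\varphi_t(x))\to e^{\beta t}$, uniformly for $t\in[0,1]$. Therefore

$$
\frac{P(x)-x}{(x-\lambda)^m}\longrightarrow\gamma\int_0^1e^{(m\alpha+\beta)t}\,dt\neq0. \qquad ∎
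$$

## 3. Proof of Theorem 1.1

We first count the zeros of an integral over a moving interval of length one, and then reduce the theorem to this count.

### 3.1. Zeros of a moving integral

**Lemma 3.1.** *Let $H$ have property (C) on an open interval $L$, and let $N$ be its number of sign changes. Then the $C^2$ function*

$$
F(s)=\int_s^{s+1}H(\sigma)\,d\sigma,
$$

*defined on the interval $L_0=\{s:[s,s+1]\subset L\}$, has at most $N$ zeros, counted with multiplicities.*

*Proof.* By (C), $H$ has at most two zeros, and if it has two, then both are sign changes. In particular, $F(s)=0$ forces $H$ to take both signs on $(s,s+1)$. This settles the case $N=0$.

Otherwise $H$ has exactly $N$ zeros. Let $\mu$ be the smallest. Replacing $H$ by $-H$ if necessary, we assume that $H<0$ to the left of $\mu$.

If $N=1$, all zeros of $F$ lie in the interval $L_0\cap(\mu-1,\mu)$. On this interval $F'(s)=H(s+1)-H(s)>0$, and the conclusion follows.

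If $N=2$, then $\{H>0\}$ is an interval $(\mu,\nu)$. All zeros of $F$ lie in the interval $J=L_0\cap(\mu-1,\nu)$, which consists of those $s\in L_0$ for which $(s,s+1)$ meets $(\mu,\nu)$. We claim that

$$
s\in J\ \text{ and }\ F'(s)=0\quad\Longrightarrow\quad F''(s)<0.\tag{3.1}
$$

Indeed, let $k=H(s)=H(s+1)$. By (C), the only zeros of $H-k$ are $s$ and $s+1$, and both are simple. So $H-k$ has one sign on $(s,s+1)$ and the opposite sign outside $[s,s+1]$.

Suppose that $H<k$ on $(s,s+1)$. Since this interval meets $(\mu,\nu)$, we get $H(s)=k>0$, and so $\mu<s$. But then $0=H(\mu)>k>0$, which is absurd. Thus $H>k$ on $(s,s+1)$. It follows that $H'(s)>0>H'(s+1)$, and $F''(s)=H'(s+1)-H'(s)<0$, as claimed.

By (3.1), $F'$ passes from positive to negative at each of its zeros in $J$. Hence it has at most one zero in $J$, and this zero is simple. By Rolle's theorem, $F$ has at most two zeros, counted with multiplicities. ∎

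### 3.2. Reduction of the Poincaré map

*Proof of Theorem 1.1.* Let $\theta_i$ be a primitive of $1/f_i$ on $E$. It is a $C^2$ diffeomorphism onto an open interval, and it increases at unit speed along the flow of $f_i$. Put $L=\theta_1(E)$ and $X=\theta_1^{-1}$, so that $X'=f_1(X)$. Define

$$
H=\frac{f}{f_2}\circ X=1+\frac{f_1}{f_2}\circ X=1+(\theta_2\circ X)',
$$

and let $F(s)=\int_s^{s+1}H$.

Suppose that the solution of (1.1) starting at $x=X(s)$ stays in $E$ during $[0,T]$; the set of such $x$ is open. Then $\varphi_1(x)=X(s+1)$ and $\theta_2(P(x))=\theta_2(X(s+1))+1$. Consequently

$$
\theta_2(P(x))-\theta_2(x)=1+\theta_2(X(s+1))-\theta_2(X(s))=F(s).
$$

Since $\theta_2$ and $X$ are diffeomorphisms, distinct periodic solutions in $E$ give distinct zeros of $F$, with the same multiplicities.

If $f_1/f_2$ is a constant different from $-1$, then $F$ is a nonzero constant and has no zeros. Otherwise $H$ inherits property (C) from $f_1/f_2$, and it changes sign as often as $f$ does on $E$. Lemma 3.1 completes the proof. ∎

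## 4. Applications to single-species models

### 4.1. Application 1

*Proof of Theorem 1.2.* If $f\equiv0$, then $\psi_t=\varphi_{-t}$. So $P$ is the identity on its open domain, and there are no limit cycles. Assume that $f\not\equiv0$. By Lemma 2.1 there are two kinds of periodic solutions to count.

**Step 1: Constant solutions.** Each of these is a common zero of $f_1$ and $f_2$. By Lemma 2.2, its multiplicity equals its multiplicity as a zero of $f$.

**Step 2: Solutions in a component $E$ of $\{f_1f_2\ne0\}$.** Note that $0\notin E$. For every real $k$ we have on $E$

$$
\frac{f_1(x)}{f_2(x)}-k=\frac{x}{f_2(x)}\,q_k(x),
$$

where $q_k$ is a polynomial of degree at most two. If some $q_k$ vanishes identically, then $f_1/f_2\equiv k$, and $k\neq-1$ because $f\not\equiv0$. Otherwise each $f_1/f_2-k$ has at most two zeros in $E$, counted with multiplicities, so (C) holds. In both cases, Theorem 1.1 bounds the number of periodic solutions in $E$, with multiplicities, by the number of zeros of $f$ in $E$.

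The zeros of $f$ used in Step 1 and those in the different components are all distinct. Adding up, the total multiplicity of the periodic solutions is at most the number of real zeros of $f$, counted with multiplicities. This is at most three.

Finally, if $v_1=v_2=x^3-x$, then the constants $-1$, $0$ and $1$ are limit cycles by Lemma 2.2. So the bound is attained. ∎

**Remark 4.1.** The proof also applies to $v_i=a_ix^p+b_ix^q+c_ix^r$ on $x>0$, with arbitrary distinct real exponents. By Descartes' rule of signs, a nonzero combination of three powers has at most two positive zeros, counted with multiplicities. Steps 1 and 2 therefore show that such an equation has at most two positive limit cycles, counted with multiplicities.

### 4.2. Application 2

*Proof of Theorem 1.3.* Here $f_1=T_1g$, $f_2=(T-T_1)(g-h)$ and $f=Tg-(T-T_1)h$.

**Step 1: The upper bound.** The fields $f_1$ and $f_2$ have no common zero. The function $g$ has property (C) on $(0,\infty)$, and the map $y\mapsto y/(y-h)$ is injective with nonzero derivative. Hence $f_1/f_2$ has property (C) on each component of $\{x>0: f_1f_2\neq0\}$. Since $f$ has at most two positive zeros, Lemma 2.1 and Theorem 1.1 give at most two periodic solutions, counted with multiplicities. They lie in $(0,K)$, because $f_1(0)=f_1(K)=0$ and $f<0$ on $(K,\infty)$.

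**Step 2: The threshold.** Redefine $g(x)=g'(0)x$ for $x<0$. Then $d_h(x)=P(x)-x$ is defined on all of $[0,K]$. Its zeros there are exactly the initial values of the periodic solutions of the original model, since each such solution stays between $x$ and $\varphi_1(x)\in[0,K]$.

The function $d_h$ is negative at $0$ and at $K$, is continuous in $(h,x)$, and is strictly decreasing in $h$ by the comparison principle. Thus $M(h)=\max_{[0,K]}d_h$ is continuous and strictly decreasing.

For $h=h^*$ we have $\varphi_1(k_0)>k_0=\psi_1(k_0)$, so $M(h^*)>0$. For $h=\frac{T}{T-T_1}h^*$ we have $f\le0$, so there is no periodic solution by Theorem 1.1, and $M(h)<0$. Let $h_{MSY}$ be the zero of $M$ between these two values.

If $h<h_{MSY}$, then $d_h$ has at least two zeros. By Step 1 it has exactly two, with signs $-,+,-$ on the complementary intervals, which gives statement 1. If $h=h_{MSY}$, then $d_h\le0$ has an interior zero. This zero is multiple, hence unique by Step 1, and it is semi-stable. If $h>h_{MSY}$, then $d_h<0$ and there is no periodic solution. ∎
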